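# Accuracy of Ensemble Kalman Filters Beyond the Near-Linear Setting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known error bounds between the ensemble Kalman filter and the true filter require a model that is linear or nearly so. We go beyond this restriction by using the past innovations of each particle, which the algorithm computes and then discards. For any continuous dynamics and any gain, the true filter is the law of a particle conditioned on all of its innovations being zero. We replace this conditioning by one linear regression. For stabilizing gains, we prove that the corrected ensemble approximates every low dimensional marginal of the true filter, uniformly in time and in the state dimension. Neither the nonlinearity nor the noise needs to be small: for spatially extended systems, the small parameter is the inverse square root of the number of sites over which an observation averages. The large scales may be chaotic and the filter far from Gaussian. We also show that, in this regime, the error of the uncorrected mean field filter is quadratic in the nonlinearity, that this rate is sharp, and that its mean square error can exceed the optimal one by an arbitrarily large factor.

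## 1. Introduction

### 1.1 Literature Review, Contributions and Outline

Filtering is the task of computing the law of the state of a dynamical system given noisy observations of it. Particle filters are consistent, but their weights collapse when there are many observations [26]. The ensemble Kalman filter [12, 4] uses no weights and is a standard method for large nonlinear models. The basic theoretical question is how its output is related to the true filter.

For linear Gaussian models, the large ensemble limit is the true filter [17]. For linear dynamics, recent work gives time-uniform estimates [8, 11] and treats non-Gaussian initial laws [14]. For nonlinear models, Carrillo, Hoffmann, Stuart and Vaes [6] bound the error of the mean field filter by the distance of the true filter from Gaussianity. Calvello, Monmarché, Stuart and Vaes [5] then obtain the error $C(\varepsilon+N^{-1/2})$ for $N$ particles, when the dynamics is within $\varepsilon$ of an affine map in the supremum norm. Their constant grows with the time horizon and depends on the dimension. Their paper is the starting point for this one.

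Other results address related questions. Del Moral and Gerber [10] prove a time-uniform bound for a linearized Kalman filter, when the state is fully observed and the Jacobian is nearly constant. Ensemble filters converge to their mean field limits on finite horizons [15], and they track chaotic signals for long times [25], but neither statement concerns the true filtering distribution. Local particle filters approximate that distribution for weakly interacting lattice systems with local observations [23].

A fixed nonlinearity acting at each of many sites is far from affine, and the resulting filter is far from Gaussian. To our knowledge, no ensemble Kalman method has been shown to approximate the true filter for such models. Our contributions are as follows.

1. Theorem 2.2 represents the true filter exactly as a conditional law of an ensemble Kalman particle. It needs no smallness or stability assumption.
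2. Theorem 2.3, the main result, shows that regressing each particle on its past innovations recovers all $k$-dimensional marginals of the true filter, Gaussian or not, with error $C\varepsilon k^2$. Here $\varepsilon$ measures curvature only along spatially spread directions, and $C$ is independent of time and dimension.
3. Theorem 2.4 extends this to a finite interacting ensemble. For gains acting on the observed scales, the ensemble size depends on neither the time horizon nor the state dimension.
4. Theorems 2.5 and 2.6 treat the uncorrected mean field filter. A nonlinearity of size $\alpha$ causes an error of order $\alpha^2$, and this is sharp. The error persists even when the observed marginals are asymptotically Gaussian.

Several ingredients come from earlier work. The change of measure behind Theorem 2.2 also underlies the weighted ensemble Kalman filter [21]. A single Kalman update is a regression adjustment in the sense of approximate Bayesian computation [2, 19]. In linear systems theory, correlated innovations signal a suboptimal gain [18], and estimators can be improved by filtering their residuals [13].

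Our proofs use Gaussian integration by parts, as in second order Poincaré inequalities [7, 20] and Stein's method for asymptotic independence [27]. Such inequalities are applied to Gaussian filters in [16]. We also use a change of measure argument related to [24]. The main new step is to carry out the integration by parts conditionally on an arbitrarily long innovation history. No stability of the true filter is assumed.

Subsections 1.2 and 1.3 fix notation and the model. Section 2 contains the algorithm and the theorems, and Section 3 discusses their limitations. Technical results are proved in the appendices.

### 1.2 Notation

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the corresponding operator norm. We fix a second norm $|\cdot|_*\ge|\cdot|$ on the state space $\mathbb R^{d_u}$. On the observation space $\mathbb R^{d_y}$ we set $|\cdot|_*=|\cdot|$, and on products we add the norms. For a matrix $A$, let $\|A\|_*$ be the larger of the operator norms of $A$ and $A^{\mathsf T}$ with respect to $|\cdot|_*$. This norm is submultiplicative. It dominates $\|A\|$, since $\|A\|^2$ is the spectral radius of $A^{\mathsf T}A$.

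Fix an integer $k\ge d_y$. Let $\mathcal F_k$ consist of the functions $\phi(u)=f(Fu)$, where $F\in\mathbb R^{k\times d_u}$ has $\|F\|\le1$ and $f$ is $1$-Lipschitz. We use the projection robust Wasserstein distance [22]
$$\mathcal W_k(\mu,\nu)=\sup_{\phi\in\mathcal F_k}\bigl|\mu[\phi]-\nu[\phi]\bigr|.$$
It controls all $k$-dimensional marginals, and the Euclidean distance between the full mean vectors.

We write $\|X\|_p=(\mathbb E|X|^p)^{1/p}$, where $\mathbb E$ averages over all randomness, including the data. Constants $C<\infty$ and $\vartheta\in(0,1)$ may increase from line to line. Unless stated otherwise, they depend only on $p$ and on the constants $M,\theta$ introduced below. We absorb polynomial factors into $\vartheta^n$ without comment.

### 1.3 Filtering Distribution

The signal and the data satisfy, for $1\le j\le J$,
$$u_j=\Psi(u_{j-1})+\xi_j^\dagger,\qquad y_j^\dagger=Hu_j+\eta_j^\dagger. \tag{1.1}$$
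Here $u_0\sim\mu_0=\mathcal N(m_0,C_0)$, $\xi_j^\dagger\sim\mathcal N(0,\Sigma)$ and $\eta_j^\dagger\sim\mathcal N(0,\Gamma)$ are independent, and $\Sigma,\Gamma\succ0$. The true filter $\mu_j$ is the law of $u_j$ given $y^\dagger_{1:j}$.

## 2. The Ensemble Kalman Filter

Subsection 2.1 defines the algorithm and the assumptions, and Subsection 2.2 proves the exact representation. Subsections 2.3 and 2.4 analyze the corrected filter. Subsection 2.5 returns to the uncorrected one.

### 2.1 The Algorithm

Let $K_j\in\mathbb R^{d_u\times d_y}$ be gains. Each $K_j$ may depend on $y^\dagger_{1:j}$ and on auxiliary randomness independent of (1.1). A particle starts from $v_0\sim\mu_0$ and evolves by
$$\widehat v_j=\Psi(v_{j-1})+\xi_j,\qquad e_j=y_j^\dagger-H\widehat v_j-\eta_j,\qquad v_j=\widehat v_j+K_je_j, \tag{2.1}$$
with fresh noises $\xi_j\sim\mathcal N(0,\Sigma)$ and $\eta_j\sim\mathcal N(0,\Gamma)$. We call $e_j$ its *innovation*. The symbols $\langle\cdot\rangle$ and $\operatorname{Cov}$ denote mean and covariance over the particle's own noise, with data and gains frozen.

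The mean field ensemble Kalman filter $\mu_j^{\rm EK}$ is the law of $v_j$ for the gains
$$K_j=\widehat P_jH^{\mathsf T}(H\widehat P_jH^{\mathsf T}+\Gamma)^{-1},\qquad \widehat P_j=\operatorname{Cov}(\widehat v_j). \tag{2.2}$$
This choice makes $v_j$ uncorrelated with $e_j$. A linear forecast keeps later states uncorrelated with $e_j$, but a nonlinear forecast need not. For any gains, we therefore define the *corrected particle*
$$v_J^*=v_J-Be_{1:J},\qquad B=(B_1,\dots,B_J)=\operatorname{Cov}(v_J,e_{1:J})\operatorname{Cov}(e_{1:J})^{-1}, \tag{2.3}$$
and denote its law by $\mu_J^*$. The innovations in $Be_{1:J}$ are not centered. The correction is an output step and is not fed back into (2.1).

**Assumption H.** The map $\Psi$ is $C^2$, and there are $M\ge1$ and $\varepsilon\ge0$ such that:

- **(H1)** $\|H\|_*$, $\|C_0^{1/2}\|_*$, $\|\Sigma^{1/2}\|_*$, $\sup_u\|D\Psi(u)\|_*$, $\|\Sigma^{-1}\|$, $\|\Gamma\|$ and $\|\Gamma^{-1}\|$ are at most $M$;
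- **(H2)** for all $u,a,b,c\in\mathbb R^{d_u}$,
$$|c\cdot D^2\Psi(u)[a,b]|\le\varepsilon\min\{|a|_*|c|,\ |a||c|_*\}\,|b|.$$

**Assumption S.** There is $\theta\in(0,1)$ such that, almost surely, $\|K_j\|_*\le M$ and
$$\bigl\|(I-K_jH)D\Psi(w_j)\cdots(I-K_{i+1}H)D\Psi(w_{i+1})\bigr\|_*\le M\theta^{j-i}$$
for all $0\le i<j\le J$ and all points $w_{i+1},\dots,w_j$.

Assumption S is a stability condition for the feedback loop, of the kind used to prove that filters track the signal [25]. On a fixed horizon it holds for any gains bounded in $\|\cdot\|_*$, after enlarging $M$ by an amount depending on $J$.

The choice $|\cdot|_*=|\cdot|$ covers smooth near-linear models and, after rescaling, small noise. The next example is of a different kind.

**Example 2.1 (Two-scale model).** Divide $d_u$ sites into $d_y$ equal cells, and put $\delta=(d_y/d_u)^{1/2}$. Let $\delta Hu$ be the vector of cell averages of $u$, so that $HH^{\mathsf T}=I$. Take $\Sigma=\sigma^2I$, $\Gamma=\gamma^2I$, $C_0$ a multiple of $I$, and
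$$\Psi(u)=\Phi(u)+\delta^{-1}H^{\mathsf T}\Theta(\delta Hu).$$
The map $\Theta$ drives the cell averages. Its first and second derivatives are bounded in operator norm, and it may be chaotic. The map $\Phi$ is local: each component depends on boundedly many sites, each site affects boundedly many components, and its first and second partial derivatives are bounded.

Set $|a|_*=\max\{|a|,\delta^{-1}|a|_\infty\}$, so that $|H^{\mathsf T}a|_*=|a|$. Locality gives
$$|c\cdot D^2\Phi[a,b]|\le C\min\{|a|_\infty|c|,\ |a||c|_\infty\}\,|b|,$$
and the term involving $\Theta$ has second derivative of norm $O(\delta)$. Hence Assumption H holds with $M$ independent of the dimensions and
$$\varepsilon=O\bigl((d_y/d_u)^{1/2}\bigr),$$
although the nonlinearity and the noise are of order one at every site.

For Assumption S, let $\rho$ bound the absolute row and column sums of $D\Phi$, and let $\lambda_\Theta=\sup\|D\Theta\|$. Choose $\tau\le1$ and set
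$$\mathcal K=\{H^{\mathsf T}\widetilde K:\ \|I-\widetilde K\|\le\tau\}.$$
For $K\in\mathcal K$, the matrix $T=D\Psi(u)(I-KH)$ satisfies $\|T\|\le\rho+\tau\lambda_\Theta$. Moreover $|Tw|_*$ and $|T^{\mathsf T}w|_*$ are at most $\rho|w|_*+C|w|$. If $\rho+\tau\lambda_\Theta<1$, Lemma A.4 shows that all sequences in $\mathcal K$ satisfy Assumption S, uniformly in $J$.

For instance, $K=H^{\mathsf T}$ works whenever $\rho<1$, however unstable $\Theta$ is. The class also contains the ensemble Kalman gain restricted to the observed scales. This is $\widetilde K=P(P+\Gamma)^{-1}$, where $P$ is $\sigma^2I$ plus the sample covariance of $H\Psi(v_{j-1})$, and it has $\tau=\gamma^2/(\gamma^2+\sigma^2)$.

### 2.2 Representation Theorem

Conditional laws are defined by restricting and normalizing the continuous density (2.4) below.

**Theorem 2.2 (Representation of the True Filter).** *Let $\Psi$ be continuous, and fix any data and any gains. Conditionally on $e_1=\dots=e_n=0$, the particle $v_n$ has law $\mu_n$.*

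*Proof.* Given $v_{j-1}$, the map $(\xi_j,\eta_j)\mapsto(v_j,e_j)$ preserves Lebesgue measure. Hence $(v_{0:n},e_{1:n})$ has density
$$\prod_{j=1}^n\mathcal N\bigl(v_j-K_je_j;\Psi(v_{j-1}),\Sigma\bigr)\,\mathcal N\bigl(y_j^\dagger-e_j;H(v_j-K_je_j),\Gamma\bigr) \tag{2.4}$$
with respect to $\mu_0(dv_0)\,dv_{1:n}\,de_{1:n}$. At $e_{1:n}=0$ the gains disappear, and (2.4) is the joint density of signal and data in (1.1). ∎

The same proof applies to nonlinear continuous observation maps. The ensemble Kalman filter is thus a marginal of a law of which the true filter is a conditional. Its error comes entirely from the dependence between a particle and its own innovations.

### 2.3 Error Estimate: Corrected Mean Field Filter

The next theorem shows that linear regression removes this dependence, up to an error of order $\varepsilon$.

**Theorem 2.3 (Error Estimate: Corrected Mean Field Filter).** *Under Assumptions H and S, for every $p\in[1,\infty)$ there is $C=C(p,M,\theta)$ such that*
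$$\bigl\|\mathcal W_k(\mu_J^*,\mu_J)\bigr\|_p\le C\varepsilon k^2.$$
*In particular, $C$ does not depend on $J$, $d_u$, $d_y$ or $k$.*

Fix $\phi=f(F\,\cdot)\in\mathcal F_k$. By mollification we may take $f\in C^1$. Put $G=Fv_J^*$. Let $Q_0$ be the law of the particle's noise, and let $Q_n^x$ be its conditional law given $e_{1:n-1}=0$ and $e_n=x$. Write $Q_n=Q_n^0$ and $\psi_n(x)=Q_n^x[f(G)]$.

The proof uses two facts from Appendix B. They involve random variables $R_n\ge1$ that depend on the data and gains, but not on $\phi$.

1. We have $\|R_n\|_p\le C\sqrt k$ for every $p$, and $Q_{n-1}[|e_n|^4]\le CR_n^4$. See Lemma B.3.
2. We have $|\nabla\psi_n(x)|\le C\varepsilon\vartheta^{J-n}(R_n+|x|)^3$. See Lemma B.4.

*Proof of Theorem 2.3.* By definition $Q_0[f(G)]=\mu_J^*[\phi]$. Under $Q_J$ we have $v_J^*=v_J$, so Theorem 2.2 gives $Q_J[f(G)]=\mu_J[\phi]$. We pass from one to the other by conditioning on one innovation at a time. Since $Q_{n-1}[f(G)]=Q_{n-1}[\psi_n(e_n)]$, items 1 and 2 give
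$$\bigl|Q_n[f(G)]-Q_{n-1}[f(G)]\bigr|\le Q_{n-1}\bigl[|\psi_n(0)-\psi_n(e_n)|\bigr]\le C\varepsilon\vartheta^{J-n}R_n^4.$$
Summing over $n$ and taking the supremum over $\phi$,
$$\mathcal W_k(\mu_J^*,\mu_J)\le C\varepsilon\sum_{n=1}^J\vartheta^{J-n}R_n^4.$$
Taking $L^p$ norms completes the proof. ∎

### 2.4 Error Estimate: Finite Particle Filter

Run $N\ge2$ particles $v^{(i)}$ according to (2.1), with independent noises and common gains. The gain $K_j$ may be any measurable function of $y^\dagger_{1:j}$ and of the particles' noises, with values in a fixed set $\mathcal K$. The particles may therefore interact.

Let $E^{(i)}$ collect the last $L$ innovations of particle $i$, or all of them if $J<L$. With $\widehat C$ denoting sample covariances, define
$$\widehat B=\widehat C^{v_JE}\,[\widehat C^{EE}]_s^{-1},\qquad \mu_J^{*,N}=\frac1N\sum_{i=1}^N\delta_{v_J^{(i)}-\widehat BE^{(i)}}.$$
Here $[\,\cdot\,]_s$ raises all eigenvalues below $s$ to $s$, where
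$$s=\inf_{K\in\mathcal K}\bigl\|K^{\mathsf T}\Sigma^{-1}K+(I-HK)^{\mathsf T}\Gamma^{-1}(I-HK)\bigr\|^{-1}.$$
The correction requires no further evaluation of $\Psi$.

**Theorem 2.4 (Error Estimate: Finite Particle Filter).** *Let Assumption H hold. Suppose that $\mathcal K$ lies in an affine space of dimension $m\ge0$, and that every sequence in $\mathcal K$ satisfies Assumption S. There is $C=C(M,\theta)$ such that, if $L\ge C\log N$ and $N\ge L(k+m\log N)$, then for all $\phi\in\mathcal F_k$,*
$$\bigl\|\mu_J^{*,N}[\phi]-\mu_J[\phi]\bigr\|_2\le C\left(\varepsilon k^2+L\sqrt{\frac{k(k+m\log N)}N}\right).$$

In Example 2.1 we have $m\le d_y^2$. Taking $k=d_y$ and $L$ of order $\log N$, the error is at all times at most
$$C\left(\frac{d_y^{5/2}}{\sqrt{d_u}}+\frac{(d_y\log N)^{3/2}}{\sqrt N}\right).$$
The bound improves as the state dimension grows, and the ensemble size is polynomial in the number of observations.

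Since Theorem 2.3 holds for any stabilizing gains, the proof does not need the gains to converge. We round them to a finite set and apply a union bound.

*Proof.* Put $\Delta=\sqrt{L(k+m\log N)/N}\le1$. The condition on $L$ ensures that $\theta^L,\vartheta^L\le1/N$.

**Step 1. Rounding the gains.** Two particles with the same noise and with gains $K,\widetilde K$ in $\mathcal K$ satisfy
$$v_j-\widetilde v_j=(I-K_jH)\bigl(\Psi(v_{j-1})-\Psi(\widetilde v_{j-1})\bigr)+(K_j-\widetilde K_j)\widetilde e_j.$$
Write each difference of values of $\Psi$ using an average of Jacobians. Assumption S then gives
$$|v_j-\widetilde v_j|+|e_j-\widetilde e_j|\le C\sum_{l\le j}\theta^{j-l}\|K_l-\widetilde K_l\|\,|\widetilde e_l|. \tag{2.5}$$
For a constant gain $K^0\in\mathcal K$, Lemma B.2 and (A.3) give $\|e_j\|_p\le C\sqrt k$. By (2.5), the same bound holds for all gains in $\mathcal K$, however they depend on the noise.

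Choose a $1/N$-net of $\mathcal K$ with at most $e^{Cm\log N}$ points. Let $K_j'=K^0$ for $j\le J-2L$, and otherwise let $K_j'$ be the net point nearest to $K_j$. Mark with a prime the particles run with $K'$ and the same noises. By (2.5),
$$\|v_j^{(i)}-v_j'^{(i)}\|_p+\|e_j^{(i)}-e_j'^{(i)}\|_p\le C\sqrt k/N\qquad(j>J-L). \tag{2.6}$$

**Step 2. Sample statistics.** Let $\operatorname{Cov}$, $B$ and $\mu_J^*$ refer to a fresh particle with gains $K'$. Put $G^{(i)}=F(v_J'^{(i)}-Be_{1:J}'^{(i)})$.

Fix the data and one of the at most $e^{CmL\log N}$ possible values of $K'$. By Lemmas A.1 and A.3, the vectors $(Fv_J'^{(i)},E'^{(i)})$ and the numbers $f(G^{(i)})$ are $C$-Lipschitz functions of independent standard Gaussian vectors. Apply (A.4) and take a union bound over the values of $K'$. This gives
$$\Bigl\|\frac1N\sum_if(G^{(i)})-\mu_J^*[\phi]\Bigr\|_2\le C\Delta. \tag{2.7}$$
It also shows that the sample covariance of $(Fv_J',E')$ is within $C\Delta$ of its population value, in $L^p$ and in operator norm. By (2.6) and Cauchy–Schwarz, the sample covariance of $(Fv_J,E)$ is within $C\Delta$ of the same matrix.

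**Step 3. Regression coefficients.** Let $B^{\rm w}$ consist of the blocks $B_j$ with $j>J-L$. The definition of $B$ and Lemma A.3 give
$$\|\operatorname{Cov}(v_J',E')-B^{\rm w}\operatorname{Cov}(E')\|\le C\vartheta^L.$$
By Lemma A.2, $\operatorname{Cov}(E')\succcurlyeq sI$ and $s\ge1/C$. Raising eigenvalues to $s$ therefore at most doubles the error in $\widehat C^{EE}$. It follows that $F(\widehat B-B^{\rm w})$ has operator norm at most $C\Delta$ in $L^4$.

Now $\|E^{(i)}\|_4\le C\sqrt{kL}$. Using also (2.6) and the decay of $B_j$, we obtain
$$\bigl\|F(v_J^{(i)}-\widehat BE^{(i)})-G^{(i)}\bigr\|_2\le C\Delta\sqrt{kL}.$$
Combine this with (2.7) and with Theorem 2.3 for the gains $K'$. In that theorem, the ensemble's noise plays the role of the auxiliary randomness. ∎

### 2.5 Error Estimate: Uncorrected Mean Field Filter

We now use the gains (2.2). By Theorem 2.3, the error $\mathcal W_k(\mu_J^{\rm EK},\mu_J)$ equals $\mathcal W_k(\mu_J^{\rm EK},\mu_J^*)$ up to $O(\varepsilon k^2)$. The latter quantity involves only the algorithm, so it is an a posteriori error estimate. We first bound it from above.

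**Theorem 2.5 (Error Estimate: Mean Field Ensemble Kalman Filter).** *Let Assumption H hold, and use the gains (2.2). Let $\|A\|_*\le M$ and $\alpha=\sup_u\|D\Psi(u)-A\|_*$. Then*
$$\|\mathcal W_k(\mu_J^*,\mu_J)\|_p\le C\varepsilon k^2,\qquad \|\mathcal W_k(\mu_J^{\rm EK},\mu_J)\|_p\le C\bigl(\alpha^2\sqrt k+\varepsilon k^2\bigr)$$
*in each of the following cases.*

*(i) With no further assumption, for $C=C(p,M,J)$.*

*(ii) For $C=C(p,M,\theta)$ and all $J$, provided that $\alpha\le\alpha_0(M,\theta)$, where $\alpha_0>0$, and that there is $K^0$ with $\|K^0\|\le M$ such that, for all $n$ and $w$,*
$$\|(A-AK^0H)^n\|\le M\theta^n,\qquad \max\{|Aw|_*,|A^{\mathsf T}w|_*\}\le\theta|w|_*+M|w|.$$

The first condition in (ii) is detectability, and it allows $A$ to be unstable. The second is automatic when $|\cdot|_*=|\cdot|$. In Example 2.1 it holds when $A$ is a local contraction plus any bounded matrix of the form $H^{\mathsf T}\widetilde AH$.

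*Proof.* Lemma C.1 verifies Assumption S in both cases, so the first bound follows from Theorem 2.3.

For the second, let $\Pi_{j,i}$ be the product in Assumption S evaluated along the particle. Replacing one factor at a time shows that its oscillation, as a function of the noise, is at most $C\alpha\vartheta^{j-i}$. The same holds for the derivatives $\partial_iv_j$ and $\partial_ie_j$ of Appendix A.

Fix a unit vector $c$ and let $U=\mathcal U(c\cdot e_j)$, as defined in that appendix. Then $\partial_Uv_j$ has oscillation at most $C\alpha$. By (A.1) and (2.2), its mean is $\operatorname{Cov}(v_j,e_j)c=0$. Hence $|\partial_Uv_j|\le C\alpha$, and
$$|\operatorname{Cov}(v_J,e_j)c|=\bigl|\bigl\langle(\Pi_{J,j}-\langle\Pi_{J,j}\rangle)\,\partial_Uv_j\bigr\rangle\bigr|\le C\alpha^2\vartheta^{J-j}.$$
Lemma A.3 now gives $\|B_j\|\le C\alpha^2\vartheta^{J-j}$. Finally,
$$\mathcal W_k(\mu_J^{\rm EK},\mu_J^*)\le\sum_j\|B_j\|\langle|e_j|\rangle,$$
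and $\|\langle|e_j|\rangle\|_p\le C\sqrt k$ by Lemma B.2 and (A.3). ∎

The term $\alpha^2$ cannot be removed. Consider $d=d_u$ identical uncoupled sites, with
$$\Psi(u)(l)=g(u(l)),\qquad H=d^{-1/2}(1,\dots,1),\qquad\Gamma=1,\qquad m_0=0. \tag{2.8}$$
This is Example 2.1 with one cell and $\Theta=0$. By Theorem 2.5(i), the corrected filter has error $O(d^{-1/2})$ for each fixed $J$. Let $m_J^{\rm EK}$ and $m_J$ be the means of $Hu$ under $\mu_J^{\rm EK}$ and $\mu_J$.

**Theorem 2.6 (Lower Bounds).** *Consider the model (2.8).*

*(i) Let $g(x)=x/2+\alpha\cos x$ and $\Sigma=C_0=I$. There is $c>0$ such that, for all small $\alpha>0$,*
$$\liminf_{d\to\infty}\mathbb E|m_2^{\rm EK}-m_2|\ge c\alpha^2.$$
*Nevertheless, the laws of $Hu$ under $\mu_2^{\rm EK}$ and under $\mu_2$ are both asymptotically Gaussian.*

*(ii) Let $g$ be smooth and odd, with $|g|\le1$ and $g(x)=1$ for $x\ge1/2$. Let $\Sigma=\sigma^2I$ and $C_0=\sigma^{-2}I$. For every $J\ge2$,*
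$$\liminf_{\sigma\to0}\liminf_{d\to\infty}\frac{\mathbb E|m_J^{\rm EK}-Hu_J|^2}{\mathbb E|m_J-Hu_J|^2}\ge\frac{J+1}2.$$

The proof is in Appendix C. In (ii) each site is bistable. The Kalman update moves every site slightly, and the next forecast moves it back, so the ensemble forgets the observation. The information survives in the innovations, from which (2.3) recovers it.

In (i), the first forecast law is a product of $d$ copies of a non-Gaussian law. Its total variation distance from its Gaussian projection tends to the maximal value, so the bounds of [5, 6] give no information there.

## 3. Discussion and Future Directions

We have shown that ensemble Kalman particles, together with their innovations, determine the true filter. One regression recovers its marginals for models that are far from linear. Several restrictions remain.

1. The error $\varepsilon k^2$ is small in Example 2.1 only if $d_y\ll d_u^{1/5}$. We do not claim that the powers of $k$ are optimal. Treating a number of observations proportional to $d_u$ would presumably require a spatially localized regression.
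2. Uniformity in time needs Assumption S. Chaos in scales that the gain does not stabilize is covered only on finite horizons.
3. Theorem 2.4 requires gains in a stabilizing class. It does not cover the unrestricted sample gain, which can leave such a class.
4. Our bounds are averaged over the data and assume bounded second derivatives. They therefore do not formally contain those of [5], which hold for each bounded data sequence and allow rough perturbations.

## Appendix A. Auxiliary Results

Assumptions H and S are in force in Appendices A and B. Write
$$v_0=m_0+C_0^{1/2}z_0,\qquad \xi_j=\Sigma^{1/2}z_j',\qquad \eta_j=\Gamma^{1/2}z_j'',\qquad z_j=(z_j',z_j'').$$
Then $z=(z_0,\dots,z_J)$ is standard Gaussian under $Q_0$. Let $\partial_i$ denote the Jacobian with respect to $z_i$. For a vector field $W$, set
$$\partial_WX=\sum_i(\partial_iX)W_i,\qquad \nabla^*W=z\cdot W-\operatorname{div}W.$$
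For a scalar $C^2$ function $X$ with bounded first and second derivatives, set
$$\mathcal UX(z)=\int_0^1\mathbb E_{\widetilde z}\,\nabla X\bigl(\tau z+\sqrt{1-\tau^2}\,\widetilde z\bigr)\,d\tau,$$
where $\widetilde z$ is standard Gaussian.

We recall three standard facts. First, Gaussian integration by parts and Mehler's formula [20, Chapter 2] give
$$\langle\partial_WY\rangle=\langle Y\,\nabla^*W\rangle,\qquad\nabla^*\mathcal UX=X-\langle X\rangle,\qquad\operatorname{Cov}(Y,X)=\langle\partial_{\mathcal UX}Y\rangle, \tag{A.1}$$
for $C^1$ functions $Y$ and fields $W$ with bounded derivatives. For vector valued $X$ and $Y$, it follows that
$$\|\operatorname{Cov}(Y,X)\|\le\sum_i\sup\|\partial_iY\|\,\sup\|\partial_iX\|. \tag{A.2}$$
The same bound holds with $\|\cdot\|_*$ throughout.

Second, let $X$ be a centered $\lambda$-Lipschitz function of a standard Gaussian vector, with values in $\mathbb R^n$. Then $\langle e^{a\cdot X}\rangle\le e^{\lambda^2|a|^2/2}$ by [3, Theorem 5.5]. Averaging over $a\sim\mathcal N(0,I/(2\lambda^2))$ gives
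$$\bigl\langle\exp\bigl(|X|^2/(4\lambda^2)\bigr)\bigr\rangle\le2^{n/2}. \tag{A.3}$$

Third, take $N$ independent copies of such an $X$, with $\lambda\le C$. By (A.3) and [28, Theorem 5.39 and Remark 5.40], with probability at least $1-Ce^{-t}$ the errors of the sample mean and of the sample covariance, in operator norm, are at most
$$C\Bigl(\sqrt{(n+t)/N}+(n+t)/N\Bigr). \tag{A.4}$$

**Lemma A.1 (Derivative Bounds).** *Let $X_j$ be $v_j$ or $e_j$. It depends only on $z_{0:j}$, and for $i,l\le j$,*
$$\|\partial_iX_j\|_*\le C\theta^{j-i},\qquad|c\cdot\partial_i\partial_lX_j[a,b]|\le C\varepsilon\theta^{j-i\wedge l}\min\{|a|_*|c|,\ |a||c|_*\}\,|b|.$$

*Proof.* Let $\Pi_{j,i}$ be the product in Assumption S with $w_n=v_{n-1}$, and let $\Pi_{j,j}=I$. Then $\partial_iv_j=\Pi_{j,i}\,\partial_iv_i$, where $\partial_iv_i$ is a constant matrix with $\|\partial_iv_i\|_*\le C$. Differentiating again,
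$$\partial_i\partial_lv_j[a,b]=\sum_{n=i\vee l}^{j-1}\Pi_{j,n+1}(I-K_{n+1}H)\,D^2\Psi(v_n)[\partial_iv_n\,a,\ \partial_lv_n\,b].$$
By (H2), term $n$ satisfies the claimed bound with the factor $\theta^{(j-n)+(n-i)+(n-l)}$. These factors sum to at most $C\theta^{j-i\wedge l}$. The bounds for $e_j$ follow because $e_j+H\Psi(v_{j-1})$ is an affine function of $z_j$. ∎

The next lemma identifies directions that change one innovation and nothing else. Define
$$V_j=-\begin{pmatrix}\Sigma^{-1/2}K_j\\ \Gamma^{-1/2}(I-HK_j)\end{pmatrix}.$$

**Lemma A.2 (Innovation Directions).** *We have $|t|/C\le|V_jt|\le C|t|$. Replacing $z_j$ by $z_j+V_jt$ adds $t$ to $e_j$, and leaves all the $v_i$ and all other innovations unchanged.*

*Decompose $z_j=\zeta_j+V_jt_j$ with $\zeta_j\perp\operatorname{ran}V_j$, and put $\zeta_0=z_0$. Then $v_{0:J}$ depends only on $\zeta$, and*
$$e_j=a_j(\zeta_{0:j})+t_j,$$
*where $a_j$ is $e_j$ evaluated at $z=\zeta$. Under $Q_0$, the $\zeta_j$ and the $t_j\sim\mathcal N(0,(V_j^{\mathsf T}V_j)^{-1})$ are all independent. In particular,*
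$$S_n:=\operatorname{Cov}(e_{1:n})\succcurlyeq\min_j\|V_j\|^{-2}I.$$

*Proof.* The replacement changes $\widehat v_j$ by $-K_jt$ and $\eta_j$ by $-(I-HK_j)t$. It therefore changes $e_j$ by $t$ and $v_j$ by $0$, and all later variables are unchanged. The upper bound on $V_j$ is immediate. The lower bound follows from $-(H\Sigma^{1/2},\Gamma^{1/2})V_j=I$. Orthogonal components of a standard Gaussian vector are independent, which gives the rest. ∎

This lemma uses only (H1) and $\|K_j\|\le C$.

**Lemma A.3 (Decay of Memory).** *The blocks of $S_n$, $S_n^{-1}$ and $B$ satisfy*
$$\|(S_n)_{ij}\|+\|(S_n^{-1})_{ij}\|\le C\vartheta^{|i-j|},\qquad\|B_j\|\le C\vartheta^{J-j}.$$

*Proof.* By (A.2) and Lemma A.1, $\|(S_n)_{ij}\|\le C\theta^{|i-j|}$ and $\|\operatorname{Cov}(v_J,e_j)\|\le C\theta^{J-j}$. We use the argument of Combes and Thomas [9]. Let $D_\beta$ be block diagonal with blocks $e^{\beta j}I$. Then
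$$\|D_\beta S_nD_\beta^{-1}-S_n\|\le C\sum_{l\in\mathbb Z}\theta^{|l|}\bigl(e^{|\beta l|}-1\bigr).$$
For small $|\beta|$, this is less than half the lower bound on $S_n$ in Lemma A.2. Hence $\|D_\beta S_n^{-1}D_\beta^{-1}\|\le C$ for both signs of $\beta$, which gives the decay of $S_n^{-1}$. The bound on $B_j$ follows from (2.3). ∎

**Lemma A.4 (Two Norms).** *Suppose that $|T_jw|_*\le\rho|w|_*+C|w|$ with $\rho<1$, and that $\|T_j\cdots T_{i+1}\|\le C\vartheta^{j-i}$ for all $i<j$. Then these products also decay exponentially in the operator norm of $|\cdot|_*$.*

*Proof.* Iterating gives
$$|T_j\cdots T_{i+1}w|_*\le\rho^{j-i}|w|_*+C\sum_{l=i+1}^j\rho^{j-l}\vartheta^{l-1-i}|w|.\qquad∎$$

## Appendix B. Technical Results for Theorem 2.3

### B.1 Moment Bounds

Lemma A.2 makes the conditional laws explicit. Put
$$\chi_n(t)=e^{-|V_nt|^2/2},\qquad Z_n(x)=Q_{n-1}[\chi_n(x-a_n)],\qquad\ell_n=-\log Z_n(0)\ge0,\qquad\ell_0=0.$$
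The law of $\zeta$ under $Q_n^x$ has density $\chi_n(x-a_n)/Z_n(x)$ with respect to its law under $Q_{n-1}$. Under $Q_n^x$ we have $t_j=-a_j$ for $j<n$ and $t_n=x-a_n$. The variables $z_{n+1:J}$ remain standard Gaussian and independent of $z_{0:n}$.

These conditional laws are weakly continuous in the conditioning value, so they agree with those of Theorem 2.2. Under $Q_{n-1}$, the innovation $e_n$ has density
$$q_n(x)=\det\bigl(V_n^{\mathsf T}V_n/(2\pi)\bigr)^{1/2}Z_n(x). \tag{B.1}$$

We first show that a function depending mainly on recent noise stays near its unconditional mean after conditioning.

**Lemma B.1.** *Let $X(\zeta)$ have at most $k$ components and be $\lambda_i$-Lipschitz in $\zeta_i$. Put $\Lambda_i=\sum_{l=i}^{n-1}\ell_l-\log Z_n(x)$ for $i\le n$, and $\Lambda_i=0$ for $i>n$. Then*
$$\|X-\langle X\rangle\|_{L^p(Q_n^x)}\le C\sum_i\lambda_i(k+\Lambda_i)^{1/2}.$$
*The same holds under $Q_0$, with all $\Lambda_i=0$.*

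*Proof.* Write $X-\langle X\rangle=\sum_iX_i$, where
$$X_i=Q_0[X\mid\zeta_{i:J}]-Q_0[X\mid\zeta_{i+1:J}].$$
The function $X_i$ depends only on $\zeta_{i:J}$, and it is centered and $\lambda_i$-Lipschitz in $\zeta_i$.

Let $i\le n$. Under $Q_{(i-1)_+}$, the variables $\zeta_{i:J}$ have their original Gaussian law. Since $\chi_l\le1$, the law of $\zeta$ under $Q_n^x$ has density at most $e^{\Lambda_i}$ with respect to its law under $Q_{(i-1)_+}$. By (A.3),
$$Q_n^x\bigl[\exp\bigl(|X_i|^2/(4\lambda_i^2)\bigr)\bigr]\le e^{\Lambda_i+k}.$$
For $i>n$ this follows from (A.3) directly. Thus $\|X_i\|_{L^p(Q_n^x)}\le C\lambda_i(k+\Lambda_i)^{1/2}$, and we sum over $i$. ∎

Next we bound the cost $\ell_j$ of conditioning and the mean innovation $\bar e_j=\langle e_j\rangle$. Each controls the other, and the two estimates can be combined.

**Lemma B.2.** *For all $j$ and $p\ge1$, we have $\|\ell_j\|_p+\|\bar e_j\|_{2p}^2\le Ck$.*

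*Proof.* Condition on the auxiliary randomness in the gains. By Theorem 2.2, the law of $H\widehat v_j+\eta_j=y_j^\dagger-e_j$ under $Q_{j-1}$ is the conditional law of $y_j^\dagger$ given $y^\dagger_{1:j-1}$. Also $\bar e_j=y_j^\dagger-\langle H\widehat v_j\rangle$, where $\langle H\widehat v_j\rangle$ depends only on $y^\dagger_{1:j-1}$. Therefore
$$\mathbb E\bigl[|\bar e_j|^{2p}\mid y^\dagger_{1:j-1}\bigr]=Q_{j-1}\bigl[|e_j-\bar e_j|^{2p}\bigr].$$
Now $e_j-\bar e_j=a_j-\langle a_j\rangle+t_j$, and $t_j$ has its original law under $Q_{j-1}$. Apply Lemma B.1 under $Q_{j-1}$ with $\lambda_i=C\theta^{j-i}$, and then Minkowski's inequality. This gives a constant $C_1\ge1$ such that
$$\|\bar e_j\|_{2p}^2\le C_1\Bigl(k+\max_{l<j}\|\ell_l\|_p\Bigr). \tag{B.2}$$

In the other direction, $q_j(0)$ is the conditional density of $y_j^\dagger$, evaluated at $y_j^\dagger$. Compare it with $\widetilde q_j=\mathcal N(y_j^\dagger;\langle H\widehat v_j\rangle,C_1I)$. Since $\mathbb E[\widetilde q_j/q_j(0)]=1$, the variable $\log(\widetilde q_j/q_j(0))$ exceeds $t$ with probability at most $e^{-t}$. By (B.1),
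$$0\le\ell_j\le Ck-\log q_j(0)\le Ck+\frac{|\bar e_j|^2}{2C_1}+\log_+\frac{\widetilde q_j}{q_j(0)}.$$
Together with (B.2), this yields
$$\|\ell_j\|_p\le Ck+\tfrac12\max_{l<j}\|\ell_l\|_p.$$
By induction $\|\ell_j\|_p\le Ck$, and (B.2) then bounds $\bar e_j$. ∎

For fixed $n\ge1$, define
$$R_n^2=k+\sum_{l=1}^n\frac{\ell_l+|\bar e_l|^2}{(1+n-l)^2},\qquad\omega_i=1+(n-i)_+.$$

**Lemma B.3.** *We have $\|R_n\|_p\le C\sqrt k$ and $Q_{n-1}[|e_n|^4]\le CR_n^4$. If $X(z)$ has at most $k$ components and is $\lambda_i$-Lipschitz in $z_i$, then*
$$\|t_i\|_{L^4(Q_n^x)}\le C\omega_i(R_n+|x|),\qquad\|X-\langle X\rangle\|_{L^4(Q_n^x)}\le C(R_n+|x|)\sum_i\omega_i\lambda_i.$$

*Proof.* The first claim follows from Lemma B.2. By construction,
$$\sum_{l=i\vee1}^n(\ell_l+|\bar e_l|^2)\le\omega_i^2R_n^2.$$
Lemma B.1 under $Q_{n-1}$ therefore gives $\|a_n\|_{L^4(Q_{n-1})}\le CR_n$, and the second claim follows.

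By Jensen's inequality,
$$-\log Z_n(x)\le\tfrac12Q_{n-1}\bigl[|V_n(x-a_n)|^2\bigr]\le C(R_n+|x|)^2.$$
Hence $(k+\Lambda_i)^{1/2}\le C\omega_i(R_n+|x|)$. This proves the last claim for functions of $\zeta$.

For $i\le n$ we have $|t_i|\le|x|+|\bar e_i|+|a_i-\langle a_i\rangle|$ under $Q_n^x$. Since $\sum_{l\le i}\theta^{i-l}\omega_l\le C\omega_i$, the bound on $t_i$ follows. For $i>n$, and also under $Q_0$, the variable $t_i$ is centered Gaussian with covariance at most $CI$. The general case of the last claim now follows from $|X(z)-X(\zeta)|\le C\sum_i\lambda_i|t_i|$. ∎

### B.2 Sensitivity to One Innovation

**Lemma B.4.** *The function $\psi_n(x)=Q_n^x[f(G)]$ satisfies $|\nabla\psi_n(x)|\le C\varepsilon\vartheta^{J-n}(R_n+|x|)^3$.*

*Proof.* Fix a unit vector $c\in\mathbb R^{d_y}$, and write $Q=Q_n^x$ and $R=R_n+|x|$. We construct a vector field that moves $e_n$ in the direction $c$, fixes the earlier innovations, and barely moves $G$.

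**Step 1. A field that works on average.** Set
$$b=S_n^{-1}(0,\dots,0,c),\qquad X=b\cdot e_{1:n},\qquad U=\mathcal UX.$$
By (A.1), and since $G$ is uncorrelated with all the innovations,
$$\langle\partial_Ue_j\rangle=c\,\mathbf 1_{j=n}\quad(j\le n),\qquad\langle\partial_UG\rangle=0. \tag{B.3}$$
The field $U$ depends only on $z_{0:n}$, and $U_i=0$ for $i>n$. Lemma A.3 gives $|b_j|\le C\vartheta^{n-j}$. Lemma A.1 then gives, for $i,l\le n$,
$$|U_i|_*\le C\vartheta^{n-i},\qquad\|\partial_lU_i\|\le C\varepsilon\vartheta^{n-i\wedge l}.$$
The second bound uses the alternative $|a||c|_*$ in Lemma A.1, since $|\cdot|_*=|\cdot|$ on $\mathbb R^{d_y}$.

**Step 2. Fluctuations.** Define
$$r_j=\partial_Ue_j-\langle\partial_Ue_j\rangle\quad(1\le j\le J),\qquad r=F\bigl(\partial_Uv_J-\langle\partial_Uv_J\rangle\bigr).$$
Differentiate $\partial_Ue_j=\sum_{i\le j\wedge n}(\partial_ie_j)U_i$ by the product rule, and use Lemma A.1 with $a=U_i$. For $l\le j\vee n$ we obtain
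$$\|\partial_lr_j\|\le C\varepsilon\sum_{i\le j\wedge n}\vartheta^{\,j+n-i-i\wedge l}\le C\varepsilon\vartheta^{\,j\vee n-j\wedge n\wedge l}. \tag{B.4}$$
For larger $l$ the derivative vanishes. The same estimate holds for $r$, with $j=J$, by the alternative $|a|_*|c|$ in Lemma A.1. Lemma B.3 now gives
$$\|r_j\|_{L^4(Q)}\le C\varepsilon\vartheta^{|j-n|}R,\qquad\|r\|_{L^4(Q)}\le C\varepsilon\vartheta^{J-n}R. \tag{B.5}$$

**Step 3. An exact field.** Set $W_j=U_j-V_jr_j$ for $1\le j\le n$, and $W_j=U_j$ otherwise. By Lemma A.2 and (B.3),
$$\partial_We_j=c\,\mathbf 1_{j=n}\quad(j\le n),\qquad\partial_WG=r-\sum_{j>n}FB_jr_j.$$
Thus (B.5) and Lemma A.3 give
$$Q\bigl[|\partial_WG|\bigr]\le C\varepsilon\vartheta^{J-n}R. \tag{B.6}$$
Since $z_j\cdot V_jr_j=V_jt_j\cdot V_jr_j$, identity (A.1) gives
$$\nabla^*W=X-\langle X\rangle-\mathcal R,\qquad\mathcal R=\sum_{j=1}^n\Bigl(V_jt_j\cdot V_jr_j-\operatorname{tr}\bigl((\partial_jr_j)V_j\bigr)\Bigr).$$
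By (B.4), the trace is at most $Ck\varepsilon\vartheta^{n-j}$ in absolute value, and $k\le R^2$. Using (B.5) and Lemma B.3, we conclude that
$$\|\mathcal R\|_{L^2(Q)}\le C\varepsilon R^2. \tag{B.7}$$

**Step 4. Conditional integration by parts.** For a continuous function $Y(z)$ of polynomial growth, let $I_Y(x_{1:n})$ be the density of $e_{1:n}$ at $x_{1:n}$, multiplied by $Q_0[Y\mid e_{1:n}=x_{1:n}]$. By Lemma A.2 this is an explicit Gaussian integral, continuous in $x_{1:n}$.

Apply (A.1) to $Y\varphi(e_{1:n})$, where $\varphi$ is smooth and compactly supported and $Y$ is $f(G)$ or $1$. Since $\partial_We_{1:n}=(0,\dots,0,c)$, we obtain
$$c\cdot\nabla_{x_n}I_Y=I_{\partial_WY-Y\nabla^*W}$$
in the sense of distributions. The right-hand side is continuous, so the identity holds pointwise.

Now $\psi_n(x)$ is the ratio $I_{f(G)}/I_1$ at $(0,\dots,0,x)$, and $X$ is constant under $Q$. The quotient rule gives
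$$c\cdot\nabla\psi_n(x)=Q\bigl[\nabla f(G)\cdot\partial_WG\bigr]+\operatorname{Cov}_Q\bigl(f(G),\mathcal R\bigr).$$
The first term is bounded by (B.6).

In the second term, $\mathcal R$ depends only on $z_{0:n}$. We may therefore replace $f(G)$ by $\bar f=Q_0[f(G)\mid z_{0:n}]$. By Lemmas A.1 and A.3, this function is $C\vartheta^{J-i}$-Lipschitz in $z_i$ for $i\le n$. Lemma B.3 gives
$$\|\bar f-\langle\bar f\rangle\|_{L^2(Q)}\le C\vartheta^{J-n}R.$$
Cauchy–Schwarz and (B.7) complete the proof. ∎

## Appendix C. Technical Results for Theorems 2.5 and 2.6

### C.1 Stability of the Mean Field Gains

**Lemma C.1.** *The gains (2.2) satisfy Assumption S. Its constants depend only on $(M,J)$ in case (i) of Theorem 2.5, and only on $(M,\theta)$ in case (ii).*

*Proof.* In case (i), argue by induction on $j$. A bound on the earlier gains in $\|\cdot\|_*$ bounds $\|\partial_i\widehat v_j\|_*$. By (A.2) it then bounds $\|\widehat P_j\|_*$, and hence $\|K_j\|_*$. Bounded gains satisfy Assumption S on a finite horizon.

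We turn to case (ii). Put $P_j=\operatorname{Cov}(v_j)$ and $T_j=D\Psi(w_j)(I-K_jH)$, with arbitrary points $w_j$. The constants below do not depend on $\alpha\le1$.

**Step 1. Euclidean stability.** We use the covariance as a Lyapunov function, as in [1, 14]. For $j\ge1$ and every $K$,
$$P_j\preccurlyeq(I-KH)\widehat P_j(I-KH)^{\mathsf T}+K\Gamma K^{\mathsf T}, \tag{C.1}$$
with equality for $K=K_j$. Put $A_0=A-AK^0H$ and define
$$\Xi_1=AC_0A^{\mathsf T}+2\Sigma,\qquad\Xi_{j+1}=A_0\Xi_jA_0^{\mathsf T}+AK^0\Gamma(AK^0)^{\mathsf T}+2\Sigma.$$
Detectability gives $\|\Xi_j\|\le C$.

We show by induction that $Dv_j\,Dv_j^{\mathsf T}\preccurlyeq2P_j$ pointwise in $z$, and that $\widehat P_j\preccurlyeq\Xi_j$ for $j\ge1$. The claim is clear for $j=0$. Suppose that it holds at time $j$, so that $\|P_j\|\le C$.

The Gaussian Poincaré inequality gives $\|\operatorname{Cov}(\Psi(v_j)-Av_j)\|\le C\alpha^2$. Hence $\operatorname{Cov}(\Psi(v_j))$ and $D\Psi(w)P_jD\Psi(w)^{\mathsf T}$ are both within $C\alpha$ of $AP_jA^{\mathsf T}$, for every $w$. For small $\alpha$, it follows that
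$$D\Psi(w)P_jD\Psi(w)^{\mathsf T}\preccurlyeq\widehat P_{j+1}-\Sigma/2,\qquad\widehat P_{j+1}\preccurlyeq AP_jA^{\mathsf T}+2\Sigma. \tag{C.2}$$
The first inequality gives $D\widehat v_{j+1}D\widehat v_{j+1}^{\mathsf T}\preccurlyeq2\widehat P_{j+1}$. The equality case of (C.1) then gives the claim for $Dv_{j+1}$. The second inequality gives $\widehat P_{j+1}\preccurlyeq\Xi_{j+1}$, by (C.1) with $K=K^0$ when $j\ge1$. This completes the induction.

Thus $I/M\preccurlyeq\widehat P_j\preccurlyeq CI$ and $\|K_j\|\le C$. By (C.1) and (C.2),
$$T_j\widehat P_jT_j^{\mathsf T}\preccurlyeq(1-1/C)\widehat P_{j+1}.$$
Products of consecutive $T_j$ therefore decay exponentially in $\|\cdot\|$.

**Step 2. Transposed products.** Since $\|H\|_*\le M$ and $\|K_j\|\le C$,
$$|T_j^{\mathsf T}w|_*\le(\theta+\alpha)|w|_*+C|w|.$$
Take $\alpha\le(1-\theta)/2$. By Lemma A.4, the transposed products decay exponentially for $|\cdot|_*$. In particular, $|(\partial_ie_j)^{\mathsf T}c|_*\le C\vartheta^{j-i}|c|$.

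**Step 3. Bounding $\kappa=\max_j\|K_j\|_*$.** Let $\mathcal X$ be the set of variables $X=b\cdot(e_{1:J}-\bar e_{1:J})$ with variance at most one. For such $X$, Lemma A.2 gives $|b|\le C$. By Step 2, $U=\mathcal UX$ satisfies $|U_i|_*\le C$. By Step 1, $|\partial_Uv_j|+|\partial_Ue_j|\le C$. Differentiating (2.1) along $U$ gives
$$|\partial_Uv_j|_*\le(\theta+\alpha)|\partial_Uv_{j-1}|_*+C(1+\kappa),$$
and hence $|\partial_Uv_j|_*\le C(1+\kappa)$.

Define
$$\beta_j=\sup_{X\in\mathcal X}|\operatorname{Cov}(v_j,X)|_*,\qquad\widehat\beta_j=\sup_{X\in\mathcal X}|\operatorname{Cov}(\widehat v_j,X)|_*.$$
The gain (2.2) equals $-\operatorname{Cov}(\widehat v_j,e_j)\operatorname{Cov}(e_j)^{-1}$, so $\kappa\le C\max_j\widehat\beta_j$. The same formula shows that $\operatorname{Cov}(v_j,X)=\operatorname{Cov}(\widehat v_j,X')$, where $X'\in\mathcal X$ is $X$ minus its orthogonal projection on the components of $e_j-\bar e_j$. Thus $\beta_j\le\widehat\beta_j$.

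By (A.1),
$$\operatorname{Cov}(\widehat v_{j+1},X)=A\operatorname{Cov}(v_j,X)+\bigl\langle(D\Psi(v_j)-A)\,\partial_Uv_j\bigr\rangle+\langle\partial_U\xi_{j+1}\rangle.$$
Hence $\widehat\beta_{j+1}\le\theta\beta_j+C+C\alpha(1+\kappa)$, and $\beta_0\le C$. It follows that $\kappa\le C+C\alpha\kappa$. Since $\kappa$ is finite, $\kappa\le C$ for small $\alpha$.

We now also have $|T_jw|_*\le(\theta+\alpha)|w|_*+C|w|$. Lemma A.4 and Step 2 give Assumption S. ∎

### C.2 Proof of Theorem 2.6

By permutation symmetry of the sites,
$$K_j=\kappa_jH^{\mathsf T},\qquad\kappa_j=\frac{\operatorname{Var}(H\widehat v_j)}{1+\operatorname{Var}(H\widehat v_j)}.$$
The update therefore adds $\kappa_je_j/\sqrt d$ to every site.

**Part (i).** The coordinates $X_l$ of $\widehat v_1$ are independent copies of $X=g(Z)+Z'$, where $Z$ and $Z'$ are independent standard Gaussians. Taylor expansion and the law of large numbers give
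$$H\widehat v_2=d^{-1/2}\sum_lg(X_l)+\kappa_1\langle g'(X)\rangle e_1+H\xi_2+\varrho, \tag{C.3}$$
with $\langle\varrho^2\rangle^{1/2}\le C(1+\bar e_1^2)/\sqrt d$.

Without $\varrho$, the centered vector $(H\widehat v_2,e_1,e_2)$ is a normalized sum of independent identically distributed terms plus Gaussian noise. Its covariance depends on neither $d$ nor the data. Hence $HB$ converges in probability to a deterministic vector $b$. By the central limit theorem, $Hv_2$ and $Hv_2^*$ are asymptotically Gaussian after centering. Theorem 2.5 transfers this property to the true filter.

Since $\kappa_1\operatorname{Var}(e_1)=\operatorname{Var}X$, equation (C.3) gives
$$\operatorname{Cov}(H\widehat v_2,e_1)\to\operatorname{Var}(X)\langle g'(X)\rangle-\operatorname{Cov}(g(X),X)=-\alpha h(\alpha),$$
where
$$h(\alpha)=\operatorname{Cov}(\cos X,X)+\operatorname{Var}(X)\langle\sin X\rangle.$$
We have $h(0)=0$. With $X_0=Z/2+Z'$, differentiation and Gaussian integration by parts give
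$$h'(0)=\tfrac12\langle\sin X_0\sin Z\rangle+\operatorname{Cov}(\cos X_0,\cos Z)=e^{-9/8}\bigl(\tfrac12\sinh\tfrac12+\cosh\tfrac12-1\bigr)>0.$$
Moreover $\operatorname{Cov}(Hv_2,e_1)=(1-\kappa_2)\operatorname{Cov}(H\widehat v_2,e_1)$, with $1-\kappa_2\ge1/C$ and $\|S_2\|\le C$. Thus $|b|\ge\alpha^2/C$ for small $\alpha$.

By Theorem 2.5, $m_2^{\rm EK}-m_2=HB\bar e_{1:2}+O(d^{-1/2})$ in $L^1$. Each $\bar e_j$ is $\eta_j^\dagger$ plus a function of the signal and of earlier data. So $\bar e_{1:2}$ has a density bounded by $1/(2\pi)$, and its second moment is bounded by Lemma B.2. These two facts imply $\mathbb E|b\cdot\bar e_{1:2}|\ge|b|/C$. Since $HB$ is bounded and converges to $b$, part (i) follows.

**Part (ii).** Here constants may depend on $g$ and $J$, and $o(1)$ refers to the limit $d\to\infty$ followed by $\sigma\to0$. Let $\widetilde u$ be the trajectory with the particle's noise and zero gain. Then
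$$\sqrt d\,|v_j-\widetilde u_j|_\infty\le C\sum_{i\le j}|e_i|.$$
For $j\ge1$, both $Hu_j$ and $H\widetilde u_j$ are normalized sums of independent centered variables with bounded moments. By induction, every moment of $e_j$ is bounded uniformly in $d$ and $\sigma\le1$. In particular, $|v_j-\widetilde u_j|_\infty\le1/4$ with probability $1-o(1)$.

On this event, $g$ takes the same value at $v_j(l)$ and $\widetilde u_j(l)$ unless $|\widetilde u_j(l)|\le3/4$. The expected fraction of such sites is $o(1)$. Hölder's inequality therefore gives
$$\|H\widehat v_J-H\widetilde u_J\|_2=o(1).$$
Since $\langle H\widetilde u_J\rangle=0$ and $\operatorname{Var}(H\widetilde u_J)=1+o(1)$, we obtain $\|m_J^{\rm EK}-y_J^\dagger/2\|_2=o(1)$. The mean square error of the ensemble Kalman filter is thus $1/2+o(1)$.

On the other hand, $\|Hu_j-Hu_1\|_2=o(1)$ for $1\le j\le J$, and $\|Hu_1\|_2^2=1+o(1)$. The estimator $(J+1)^{-1}\sum_{j=1}^Jy_j^\dagger$ therefore has mean square error $(J+1)^{-1}+o(1)$. The error of the conditional mean $m_J$ is no larger, which proves (ii). ∎
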